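\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[Stable blow-up with a critical gradient term]{A short proof of the existence of a stable blow-up profile for the heat equation with a critical gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tayachi and Zaag on stable single point
blow-up for $\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u$ in $\R^N$, where
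$\mu>0$ and $q=2p/(p+1)$. We show that $u^{1-p}$ is close to a quadratic
polynomial at every scale, using only Duhamel's formula for the heat semigroup,
Taylor's formula and one ordinary differential equation. This single estimate gives
the blow-up profile, the blow-up set, the final profile and the stability. No
spectral analysis and no topological argument are needed. The proof works for all
$p>1$, whereas the original result assumes $p>3$, and it also determines the final
profile of the gradient.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),
\end{equation}
where $N\ge1$ and
\begin{equation}\label{param}
\mu>0,\qquad p>1,\qquad q=\frac{2p}{p+1}\in(1,2).
\end{equation}

The nonlinearity is locally Lipschitz in $(u,\nabla u)$, so the usual contraction
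argument gives the following facts (see \cite{AW,QS}). There is a unique maximal
solution $u\in L^\infty_{loc}([0,\Tm);W^{1,\infty})$, and it is classical for $t>0$.
The map $t\mapsto u(t)$ is continuous into $L^\infty$ on $[0,\Tm)$ and into
$W^{1,\infty}$ on $(0,\Tm)$. If $\Tm<\infty$, then
$\|u(t)\|_{W^{1,\infty}}\to\infty$ as $t\to\Tm$. Finally, $\Tm$ is lower
semicontinuous in $u_0$, and $u(t)$ depends continuously on $u_0$ for $t<\Tm$. We
use no other result on \eqref{eq}.

Gradient terms of this kind were introduced, with $\mu<0$, by Chipot and Weissler
\cite{CW}. For the value of $q$ in \eqref{param}, all the terms of the equation have
the same scaling. When $\mu=0$, the blow-up profiles are described in
\cite{FK,HV}, and solutions with a prescribed profile are constructed in
\cite{BK,MZ}; see \cite{Br} for the exponential source. The stable profile of
\cite{MZ} persists when $q<2p/(p+1)$, by \cite{EZ}. In the critical case,
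self-similar solutions exist for $\mu<0$ and $p$ close to $1$, by \cite{STW}. For
$\mu>0$ and $p>3$, Tayachi and Zaag \cite{TZ} discovered a new stable profile. It is
given by
\begin{equation}\label{profile}
\varphi^0(z)=\big(p-1+b|z|^2\big)^{-\frac1{p-1}},\qquad
z=\frac{x}{\sqrt{T-t}\,|\log(T-t)|^{\beta}},
\end{equation}
where
\begin{equation}\label{b}
\beta=\frac{p+1}{2(p-1)},\qquad
b=\frac12(p-1)^{\frac{p-2}{p-1}}
\left(\frac{(4\pi)^{N/2}(p+1)^2N}{\mu\,p\int_{\R^N}|y|^qe^{-|y|^2/4}\,dy}\right)^{\frac{p+1}{p-1}}.
\end{equation}
Our aim is to give an elementary proof of their result, in the following stronger
form.

\begin{theorem}[Blow-up profile]\label{th1}
Assume \eqref{param} and let $0<\gamma<\min\big(\frac2{p-1},\frac12\big)$. Then
\eqref{eq} has a solution $u$ such that $u$ and $\nabla u$ blow up at the same
finite time $T$, with the following properties.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $t\in[0,T)$,
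\[
\left\|(T-t)^{\frac1{p-1}}u(y\sqrt{T-t},t)-\varphi^0\Big(\frac y{|\log(T-t)|^\beta}\Big)\right\|_{W^{1,\infty}(\R^N)}
\le\frac C{1+|\log(T-t)|^\gamma}.
\]
\item[(ii)] The origin is the only blow-up point of $u$, and the only blow-up point
of $\nabla u$.
\item[(iii)] As $t\to T$, $u(\cdot,t)$ converges to a function $u^*$ in $C^1$ of
every compact subset of $\R^N\setminus\{0\}$. As $x\to0$,
\[
u^*(x)\sim\left(\frac{b|x|^2}{\big[2|\log|x||\big]^{\frac{p+1}{p-1}}}\right)^{-\frac1{p-1}},
\qquad
\nabla u^*(x)=-\frac2{p-1}\,\frac{u^*(x)}{|x|}\Big(\frac x{|x|}+o(1)\Big).
\]
\end{itemize}
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1]{TZ}. There $p>3$, and the exponent in (i) is
$\min\big(\frac2{p-1},\frac{p-3}{2(p-1)}\big)-\varepsilon$, which is smaller than
some admissible $\gamma$. Moreover, (iii) implies
\[
|\nabla u^*(x)|\le C|x|^{-\frac{p+1}{p-1}}\,|\log|x||^{\frac{p+1}{(p-1)^2}}
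\]
for small $x$. The same bound is stated in \cite{TZ} with larger powers of the
logarithm, namely $\frac{3p-1}{(p-1)^2}+\varepsilon$ if $3<p\le7$ and
$\frac{p^2-2p+5}{2(p-1)^2}+\varepsilon$ if $p>7$.
\end{rem}

\begin{rem}
The range $1<p\le3$ is left open in \cite{TZ}, and the formula for $\nabla u^*$ is
conjectured there. For $\mu=0$, the analogous formula is due to Duong, Ghoul and
Zaag \cite{DGZ}.
\end{rem}

\begin{rem}
The initial data are explicit: for small $\lambda_0>0$, one can take
\begin{equation}\label{data}
\hat u_0(x)=\Big[\frac{p-1}2\big(1+\min(\lambda_0|x|^2,9)\big)\Big]^{-\frac1{p-1}}.
\end{equation}
\end{rem}

The argument applies directly to an open set of data. It therefore also gives the
stability statement of \cite[Theorem 2]{TZ} for the solution constructed here.

\begin{theorem}[Stability]\label{th2}
Let $\hat u_0$ and $\hat T$ be the initial data and the blow-up time of the solution
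constructed in Theorem \ref{th1}. There is a neighborhood $\cV$ of $\hat u_0$ in
$W^{1,\infty}(\R^N)$ such that, for $u_0\in\cV$, the solution $u$ of \eqref{eq}
blows up at a finite time $T(u_0)$ and at a single point $a(u_0)$, and
$u(\cdot+a(u_0),t)$ satisfies {\rm(i)--(iii)} with $T=T(u_0)$. Moreover,
$(T(u_0),a(u_0))\to(\hat T,0)$ as $u_0\to\hat u_0$.
\end{theorem}

Let us compare the methods. The proof in \cite{TZ} follows \cite{BK,MZ}. The
equation is linearized in similarity variables, which produces an operator with a
time-dependent potential. The error is split into five components and trapped in a
shrinking set by index theory. Further arguments are then needed for the gradient,
for the absence of other blow-up points, for the final profile and for the
stability. The constructions in \cite{AZ,GNZ} for related equations use the same
scheme. For $\mu=0$, there are alternatives based on modulation \cite{DGSW,HNW}, and
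a simplified analysis of radially decreasing solutions \cite{S}. The method of
\cite{HNW} avoids spectral theory, but it differentiates the equation many times,
which the term $|\nabla u|^q$ does not allow.

Our proof rests on three observations.
\begin{itemize}
\item[-] The function $U=u^{1-p}/(p-1)$ solves the heat equation with a small
source. There is no potential, and the profile becomes a quadratic polynomial.
\item[-] One pointwise bound on the source implies that $U$ is close to a quadratic
polynomial at every scale, and this in turn improves the bound. The estimate holds
in the original variables up to the blow-up time, so it contains the final profile.
\item[-] The unstable directions disappear if the polynomial is centered at a
minimum point of $U$.
\end{itemize}

Several ingredients come from earlier work. The profile, the constants in \eqref{b}
and the scalar differential equation behind them are due to \cite{TZ}. The unknown
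$U$ is the lifespan of the solution of $v'=v^p$ starting from $u$. It is used, for
instance, in \cite{FI}, and blow-up profiles are expressed through it in
\cite{CS,Ch}. Our matrix $A$ plays the role of the neutral Hermite mode of
\cite{FK,HV}. Polynomial approximation at each scale is a standard route to Schauder
estimates \cite{Ca}, and the slow drift of the polynomial across scales is exploited
in \cite{ASW} for a free boundary problem. Fixing the parameters by pointwise
conditions is a form of modulation, as in \cite{HNW}.

Section \ref{sec2} derives the equation for $U$ and explains the constants. Section
\ref{sec3} sets up the problem, and Section \ref{sec4} proves the main estimate.
Theorems \ref{th1} and \ref{th2} are deduced from it in Sections \ref{sec5} and
\ref{sec6}.

\section{A formal approach}\label{sec2}

\subsection{The change of unknown}
Assume that $\inf u_0>0$. As long as $u$ is positive, we have
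$u(t)\ge e^{t\Delta}u_0\ge\inf u_0$. By continuity, this holds on $[0,\Tm)$. Put
\[
U=\frac{u^{1-p}}{p-1},\qquad
g=\frac{|\nabla u|}{u^{(p+1)/2}}=\frac{|\nabla U|}{\sqrt{(p-1)U}}.
\]
Since $\Delta U=-u^{-p}\Delta u+pg^2$ and $u^{-p}|\nabla u|^q=g^q$, we obtain the
exact equation
\begin{equation}\label{eqU}
\partial_tU=\Delta U-1-F,\qquad F=\mu g^q+pg^2\ge0.
\end{equation}
Blow-up of $u$ means that $U$ reaches zero.

\subsection{The expected behavior}
This subsection is heuristic. Only the definitions and the identities
\eqref{defN}--\eqref{Lambda} are used later.

If $F$ is neglected, then $T-t+\frac12Ax\cdot x-(T-t)\tr A$ solves \eqref{eqU} for
any symmetric matrix $A$. When $A$ is small and $y=x/\sqrt{T-t}$ is bounded, this
function gives $F\approx\nu|Ay|^q$, where $\nu=\mu(p-1)^{-q/2}$. The source makes
$A$ drift. If we read $A$ as the Hessian of $e^{(T-t)\Delta}U(t)$ at the origin and
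put $s=-\log(T-t)$, we find $dA/ds\approx-\cN(A)$, where
\begin{equation}\label{defN}
\cN(A)=\nu\int_{\R^N}|Ay|^qD^2\rho\,dy,\qquad
\rho=\frac{e^{-|y|^2/4}}{(4\pi)^{N/2}},\qquad
D^2\rho=\frac{y\otimes y-2I}4\,\rho.
\end{equation}
Let $M=\int|y|^q\rho$. An integration by parts gives
\begin{equation}\label{moment}
\int_{\R^N}|y|^{q+2}\rho=2(q+N)M,\qquad\text{hence}\qquad
\cN(I)=kI,\quad k=\frac{\nu qM}{2N}.
\end{equation}
So $A=\lambda I$ leads to $d\lambda/ds=-k\lambda^q$. Since $2\beta(q-1)=1$ and
$k(q-1)=\mu(p-1)^{\frac1{p+1}}\frac{pM}{(p+1)^2N}$, this equation has the solution
$\Lambda s^{-2\beta}$, with
\begin{equation}\label{Lambda}
\Lambda=\big(k(q-1)\big)^{-2\beta}=\frac{2b}{p-1}.
\end{equation}
At a point $x\ne0$, the drift should stop when $T-t\approx|x|^2$. We thus expect
\[
U(x,t)\approx T-t+\frac{\Lambda|x|^2}{2\,\big|\log(T-t+|x|^2)\big|^{2\beta}}.
\]
This formula contains both \eqref{profile} and the final profile.

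\section{Formulation of the problem}\label{sec3}

Fix $\gamma$ as in Theorem \ref{th1} and let
$\eta=\frac{1-2\gamma}{8\beta}\in(0,\frac14)$. The construction has one parameter
$s_0$, which is taken large throughout. Until the end of Section \ref{sec4}, the
constants $C$, $c$, $K$, and those implied by $O(\cdot)$, depend only on
$N,p,\mu,\gamma$. In particular, they do not depend on $s_0$.

For $r>0$, define
\[
\ell(r)=s_0+\max(0,-\log r),\qquad \lambda(r)=\Lambda\,\ell(r)^{-2\beta},\qquad
\omega(r)=\lambda(r)\,\ell(r)^{-\gamma}.
\]
Here $\lambda(r)$ is the expected Hessian at the scale $\sqrt r$, and $\omega(r)$ is
the error we allow. Note that $\omega\le s_0^{-\gamma}\lambda$. For $r\le r'$, we
have $1\le\ell(r)/\ell(r')\le1+s_0^{-1}\log(r'/r)\le(r'/r)^{1/s_0}$. Hence
\begin{equation}\label{slow}
f(r)\le f(r')\le f(r)\,(r'/r)^{\eta/2}\qquad\text{for }f\in\{\lambda,\omega\}\text{ and }r\le r'.
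\end{equation}
We write $\lambda_0=\lambda(1)$, $\omega_0=\omega(1)$ and $R=\lambda_0^{-1/2}$.

\begin{defi}[The initial data]
Let $\hat U_0(x)=\frac12+\frac12\min(\lambda_0|x|^2,9)$. We denote by $\cV$ the set
of $u_0\in W^{1,\infty}(\R^N)$ such that $\inf u_0>0$ and $U_0=u_0^{1-p}/(p-1)$
satisfies $\|U_0-\hat U_0\|_{W^{1,\infty}}<\omega_0$.
\end{defi}

The set $\cV$ is open and contains the function $\hat u_0$ of \eqref{data}. From now
on, $u_0\in\cV$. The functions $U$, $\nabla U$ and $F$ are bounded on
$\R^N\times(0,t]$ for each $t<\Tm$. So \eqref{eqU} gives
\begin{equation}\label{duhamel}
U(x,t)=H(x,t)-t-\int_0^tG_\tau(x,t)\,d\tau,\qquad
H(\cdot,t)=e^{t\Delta}U_0,\quad G_\tau(\cdot,t)=e^{(t-\tau)\Delta}F(\cdot,\tau).
\end{equation}

Given a \emph{center} $(a,T)\in\R^N\times(0,1)$, we write, for $t<T$,
\[
h=T-t,\qquad d(x)=\min(|x-a|,R),\qquad \sigma=h+d(x)^2.
\]
We shall go back and forth between a bound on the source,
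\begin{equation}\label{S}
F(x,t)\le\omega(h)\,(\sigma/h)^{\frac{1-\eta}2},
\end{equation}
and a pair of bounds on the solution,
\begin{equation}\label{B}
U(x,t)\ge K^{-1}\big(h+\lambda(\sigma)\sigma\big),\qquad
|\nabla U(x,t)|\le K\lambda(\sigma)\sqrt\sigma.
\end{equation}

\section{Existence}\label{sec4}

The goal of this section is the following statement.

\begin{prop}[Main estimate]\label{main}
Let $s_0$ be large and $u_0\in\cV$. Then $T:=\Tm\in[\frac14,\frac34]$, and there is
$a$ with $|a|\le1$ such that, with the center $(a,T)$, the bounds \eqref{B} and
$g\le C\lambda(\sigma)^{1/2}\le1$ hold on $\R^N\times(0,T)$. Moreover, for $|x-a|<R$
and $0<t<T$,
\begin{align}
\big|U-h-\tfrac12\lambda(\sigma)|x-a|^2\big|&\le N\lambda(\sigma)h+C\omega(\sigma)\sigma,\label{main0}\\
\big|\nabla U-\lambda(\sigma)(x-a)\big|&\le C\omega(\sigma)\sqrt\sigma.\label{main1}
\end{align}
\end{prop}

We first derive it from two technical results, and then prove these results.

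\subsection{Proof of the main estimate assuming technical results}

The blow-up time and point are not known in advance. At each time, we use the values
predicted by the minimum of $U$.

\begin{defi}[Admissible times]
A time $t_*\in(0,\Tm)$ is \emph{admissible}, with center $(a,T)$, if
$U(\cdot,t_*)$ attains its minimum at $a$,
\[
T=t_*+U(a,t_*),\qquad |a|\le1,\qquad |T-\tfrac12|\le\tfrac14,
\]
and \eqref{S} holds on $\R^N\times(0,t_*]$. We then write
$h_*=T-t_*=\min U(\cdot,t_*)>0$.
\end{defi}

\begin{lem}[From the solution to the source]\label{close}
Let $K\ge1$, and let $s_0$ be large depending on $K$. At any point where \eqref{B}
holds, we have \eqref{S} and $g\le CK^{3/2}\lambda(\sigma)^{1/2}\le1$.
\end{lem}

\begin{prop}[From the source to the solution]\label{apriori}
Let $t_*$ be admissible with center $(a,T)$. Then
\begin{equation}\label{center}
|a|+|T-\tfrac12|\le Cs_0^{-\gamma}.
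\end{equation}
For $0<t\le t_*$ and $|x-a|\le R$, we have \eqref{main1} and
\begin{equation}\label{near}
\big|U-h-\tfrac12\lambda(\sigma)|x-a|^2\big|\le N\lambda(\sigma)(t_*-t)+C\omega(\sigma)\sigma.
\end{equation}
For $0<t\le t_*$ and $|x-a|\ge R$, we have
\begin{equation}\label{far}
U\ge h+\tfrac15,\qquad|\nabla U|\le C/R.
\end{equation}
In particular, \eqref{B} holds on $\R^N\times(0,t_*]$ with $K$ independent of $s_0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{main}]
Lemma \ref{close} will be used only with values of $K$ independent of $s_0$.

\smallskip
\emph{Step 1: Small times are admissible.}
We have $\hat U_0\ge\hat U_0(0)+\lambda_0/2$ outside the unit ball,
$\omega_0<\lambda_0/8$, and $U(t)\to U_0$ uniformly as $t\to0$. So, for small $t_*$,
$U(\cdot,t_*)$ attains its minimum at a point $a$ with $|a|\le1$, and
$T=t_*+U(a,t_*)$ is close to $\frac12$. On $(0,t_*]$, we have $U\ge\frac14$,
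$h\ge\frac14$ and $h+\lambda(\sigma)\sigma\le3$.

Next, $|\nabla U_0|\le C\lambda_0(1+d)$, and $d$ is $1$-Lipschitz. Hence
$|\nabla H|\le C\lambda_0(1+d)\le C\lambda(\sigma)\sqrt\sigma$ on $(0,t_*]$. By
\eqref{duhamel}, $\nabla U-\nabla H\to0$ uniformly as $t\to0$. Thus \eqref{B} holds
on $(0,t_*]$ if $t_*$ is small, and Lemma \ref{close} gives \eqref{S}.

\smallskip
\emph{Step 2: The supremum $\bar t\le\frac34$ of the admissible times equals $\Tm$.}
Suppose that $\bar t<\Tm$. Then $\inf U(\cdot,\bar t)>0$, and $t\mapsto U(t)$ is
continuous into $W^{1,\infty}$ at $\bar t$. We may therefore choose an admissible
$t_*$, with center $(a,T)$, and $t'\in(\bar t,\Tm)$ such that
\[
t'-t_*\le\epsilon,\qquad\sup_{t_*\le t\le t'}\|U(t)-U(t_*)\|_{W^{1,\infty}}\le\epsilon,
\qquad\text{where }\epsilon=\omega(h_*)h_*.
\]
We show that $t'$ is admissible, which is a contradiction.

If $h_*\le|x-a|^2\le R^2$, then \eqref{near} gives
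\[
U(x,t_*)-h_*\ge\tfrac14\lambda(\sigma)\sigma-C\omega(\sigma)\sigma\ge3\epsilon .
\]
By \eqref{far}, the same lower bound holds for $|x-a|\ge R$. So $U(\cdot,t')$
attains its minimum at a point $a'$ with $|a'-a|^2\le h_*\le\frac34$, and
$T'=t'+U(a',t')$ satisfies $|T'-T|\le2\epsilon$. By \eqref{center}, $|a'|\le1$ and
$|T'-\frac12|\le\frac14$.

Let $0<t\le t'$ and $\tilde t=\min(t,t_*)$. Compute $h,\sigma$ at $(x,\tilde t)$ with
the center $(a,T)$, and $h',\sigma'$ at $(x,t)$ with the center $(a',T')$. Since
$|h'-h|\le3\epsilon\le h/2$ and $|a'-a|^2\le h$, the ratios $h'/h$ and
$\sigma'/\sigma$ lie in $[\frac16,6]$. Moreover,
\[
U(x,t)\ge\tfrac12U(x,\tilde t),\qquad
|\nabla U(x,t)|\le|\nabla U(x,\tilde t)|+\lambda(\sigma)\sqrt\sigma .
\]
By Proposition \ref{apriori} and \eqref{slow}, the bounds \eqref{B} hold on $(0,t']$
for the center $(a',T')$, with $CK$ in place of $K$. Lemma \ref{close} gives
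\eqref{S}, so $t'$ is admissible.

\smallskip
\emph{Step 3: Conclusion.}
Take admissible times $t_n\to\Tm\le\frac34$, with centers $(a_n,T_n)$. After
extracting a subsequence, $a_n\to a$. By Proposition \ref{apriori} and Lemma
\ref{close}, $g\le1$, that is, $|\nabla u|\le u^{(p+1)/2}$. Since
$\|u(t_n)\|_{W^{1,\infty}}\to\infty$, it follows that $\|u(t_n)\|_\infty\to\infty$.
Hence $T_n-t_n=\min U(\cdot,t_n)\to0$, and $T_n\to\Tm$. It remains to let
$n\to\infty$ in \eqref{B}, \eqref{main1}, \eqref{near} and the bound on $g$, with
$(x,t)$ fixed.
\end{proof}

\subsection{Proof of the technical results}

\subsubsection{The bound on the source}

\begin{proof}[Proof of Lemma \ref{close}]
Write $\lambda=\lambda(\sigma)$. By \eqref{B},
$g^2\le CK^3\lambda\min(1,\lambda\sigma/h)$, which gives the bound on $g$. Since
$g\le1$ and $0<\frac12-\eta<\frac q2$, we get
\[
F\le(\mu+p)g^q\le C_K\,\lambda^{\frac q2}\,(\lambda\sigma/h)^{\frac12-\eta}.
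\]
We have $\beta(q-1)=\frac12$ and $\frac12-\gamma=4\beta\eta$, so
$\lambda^{\frac{q+1}2-\eta}=C\,\omega(\sigma)\,\ell(\sigma)^{-2\beta\eta}$. Using
\eqref{slow}, we conclude that
\[
F\le C_K\,s_0^{-2\beta\eta}\,\omega(h)\,(\sigma/h)^{\frac{1-\eta}2}.
\]
This implies \eqref{S} when $s_0$ is large.
\end{proof}

In the rest of this section, $t_*$ is admissible with center $(a,T)$, and we prove
Proposition \ref{apriori}.

\subsubsection{Estimates on the terms of Duhamel's formula}

We start with $H$. Since $\|\nabla U_0\|_\infty\le4/R$, we have
\begin{equation}\label{H1}
|\nabla H|+|H-\hat U_0|\le C/R\qquad\text{on }\R^N\times(0,1].
\end{equation}
Let $P(x,t)=\frac12+\lambda_0\big(\frac12|x|^2+Nt\big)$, a solution of the heat
equation. We claim that
\begin{equation}\label{H2}
|D^j(H-P)|\le C\omega_0\,t^{-\max(j-1,0)/2}\qquad
\text{for }|x|\le2R,\ \ 0<t\le1,\ \ 0\le j\le4.
\end{equation}
Indeed, $U_0-P(\cdot,0)$ is the sum of $U_0-\hat U_0$, whose $W^{1,\infty}$ norm is
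less than $\omega_0$, and of a function which vanishes for $|x|\le3R$ and is bounded
by $|x|^2$. The latter contributes at most $Ce^{-cR^2}\le C\omega_0$ to \eqref{H2}.

We turn to $G_\tau$. Use \eqref{S}, the inequality $d(x-z)\le d(x)+|z|$ and the
Gaussian bounds on the derivatives of the heat kernel. For $0<\tau\le t_*$,
$\tau<t\le T$ and $0\le j\le4$, this gives
\begin{equation}\label{G}
|D^jG_\tau(x,t)|\le\frac{C\,\omega(T-\tau)}{(t-\tau)^{j/2}}
\Big(1+\frac{d(x)^2}{T-\tau}\Big)^{\frac{1-\eta}2}.
\end{equation}
For $r\ge h_*$, we split the integral in \eqref{duhamel} at the time
$t_r=\max(T-2r,0)$, and we put
\[
V_r=H-\int_0^{t_r}G_\tau\,d\tau .
\]
This function solves the heat equation for $t>t_r$. Let $0<t\le t_*$ and
$\sigma(x,t)\le r$. For $t_r<\tau<t$, we have $t-\tau\le T-\tau\le2r$. So
\eqref{G} yields, for $j=0,1$,
\begin{equation}\label{recent}
|D^j(U+t-V_r)(x,t)|\le C\omega(r)\,r^{\frac{1-\eta}2}\int_{t_r}^t(t-\tau)^{-\frac{j+1-\eta}2}d\tau
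\le C\omega(r)\,r^{1-\frac j2}.
\end{equation}
The integral converges for $j=1$ because $\eta>0$.

Two assertions of Proposition \ref{apriori} follow at once.

\begin{proof}[Proof of \eqref{center} and \eqref{far}]
Take $r=1$, so that $V_r=H$, and $(x,t)=(a,t_*)$. At this point, $U+t=T$ and
$\nabla U=0$. By \eqref{recent} and \eqref{H2}, $T=P(a,t_*)+O(\omega_0)$ and
$\lambda_0a=O(\omega_0)$. This gives \eqref{center}.

Now take $r=R^2+1$ and $|x-a|\ge R$. Then $\hat U_0(x)\ge1-1/R$. Since
$\omega_0R^2=s_0^{-\gamma}$, estimates \eqref{recent} and \eqref{H1} give
$|\nabla U|\le C/R$ and $U\ge1-t-Cs_0^{-\gamma}$. As $1-t\ge h+\frac14$, we obtain
\eqref{far}.
\end{proof}

\subsubsection{Approximation by quadratic polynomials}

For $r\ge h_*$, define the symmetric matrix
\[
A(r)=D^2H(a,T)-\int_0^{\max(T-r,0)}D^2G_\tau(a,T)\,d\tau .
\]
Thus $A(2r)=D^2V_r(a,T)$. By \eqref{G} and \eqref{H2},
\begin{equation}\label{A}
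|A'(r)|\le C\,\frac{\omega(r)}r\quad\text{for }r<T,\qquad
A(r)=A(T)=\lambda_0I+O(\omega_0)\quad\text{for }r\ge T.
\end{equation}

\begin{lem}[Expansion at every scale]\label{taylor}
For $0<t\le t_*$ and $z=x-a$ with $|z|\le R$, we have
\begin{align*}
U(x,t)&=h+\tfrac12A(\sigma)z\cdot z-(t_*-t)\tr A(\sigma)+O\big(\omega(\sigma)\sigma\big),\\
\nabla U(x,t)&=A(\sigma)z+O\big(\omega(\sigma)\sqrt\sigma\big).
\end{align*}
\end{lem}

\begin{proof}
Let $h_*\le r\le R^2+1$ and $Q_r=\{(x,t):\ 0<t\le T,\ |z|^2+T-t\le r\}$. Note that
$|x|\le2R$ on $Q_r$. We claim that there are $\alpha\in\R$ and $\xi\in\R^N$ such
that, on $Q_r$,
\begin{equation}\label{V}
\begin{aligned}
V_r&=\alpha+\xi\cdot z+\tfrac12A(r)z\cdot z-h\tr A(r)+O\big(\omega(r)r\big),\\
\nabla V_r&=\xi+A(r)z+O\big(\omega(r)\sqrt r\big).
\end{aligned}
\end{equation}

If $r\ge T/2$, then $V_r=H$, $r\ge\frac18$ and $A(r)=\lambda_0I+O(\omega_0)$. So
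\eqref{V} follows from \eqref{H2}, with $\alpha=P(a,T)$ and $\xi=\lambda_0a$.

Let $r<T/2$. For $(x,t)\in Q_r$ and $\tau\le t_r$, we have $t\ge\frac18$,
$t-\tau\ge(T-\tau)/2$ and $d(x)^2\le T-\tau$. By \eqref{H2}, \eqref{G} and
\eqref{slow}, it follows that
\[
|D^jV_r|\le C\omega_0+C\int_{2r}^\infty\omega(\varrho)\varrho^{-j/2}\,d\varrho
\le C\omega(r)\,r^{1-\frac j2}\qquad\text{on }Q_r,\quad j=3,4.
\]
Since $\partial_tV_r=\Delta V_r$, we deduce that $D^2V_r=A(2r)+O(\omega(r))$ and
$\partial_t\nabla V_r=O(\omega(r)r^{-1/2})$ on $Q_r$. Also $A(2r)=A(r)+O(\omega(r))$
by \eqref{A}. Taylor's formula at $(a,T)$ now gives \eqref{V}.

By \eqref{recent}, the expansions \eqref{V} also hold for $U+t$ and $\nabla U$ on
$Q_r\cap\{t\le t_*\}$. This set contains $(a,t_*)$, where $U+t=T$ and $\nabla U=0$.
Therefore
\[
\alpha=T+h_*\tr A(r)+O\big(\omega(r)r\big),\qquad\xi=O\big(\omega(r)\sqrt r\big).
\]
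We conclude by taking $r=\sigma(x,t)$.
\end{proof}

\subsubsection{Dynamics of the quadratic part}

We use the Euclidean norm $|E|$ and the scalar product $E:E'$ on matrices.

\begin{lem}[Behavior of the Hessian]\label{ode}
For all $r\ge h_*$, we have $A(r)=\lambda(r)I+O(\omega(r))$.
\end{lem}

\begin{proof}
For $r\ge T$, this follows from \eqref{A}, because
$|\lambda(r)-\lambda_0|\le C\lambda_0/s_0$. For $h\in[h_*,T]$, we regard $A(h)$,
$\lambda(h)$ and $\omega(h)$ as functions of $s=\ell(h)=s_0-\log h$, and we write
$A=\lambda(I+E)$. We have just seen that $|E|\le Cs^{-\gamma}$ at the initial value
$s=\ell(T)$, and we must propagate this bound. By the definition of $A$,
\begin{equation}\label{dA}
\frac{dA}{ds}=-h\,D^2G_{T-h}(a,T)=-\int_{\R^N}F(a+\sqrt h\,y,T-h)\,D^2\rho(y)\,dy.
\end{equation}

\emph{Step 1: The equation.} We show that, whenever $|E|\le1$,
\begin{equation}\label{odeA}
\frac{dA}{ds}=-\cN(A)+O(\lambda^qs^{-\gamma}).
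\end{equation}
Let $x=a+\sqrt h\,y$ and $\jy=(1+|y|^2)^{1/2}$. Suppose first that $|y|\le s^{1/4}$.
Since $hs\le s_0$, we have $|x-a|\le s_0^{1/4}\le R$, so $\sigma=h\jy^2$. By
\eqref{slow} and \eqref{A}, $\omega(\sigma)+|A(\sigma)-A(h)|\le C\omega\jy$. Lemma
\ref{taylor} then gives
\[
h^{-1/2}\nabla U=Ay+O(\omega\jy^2),\qquad h^{-1}U=1+O(\lambda\jy^3).
\]
The last error term is small, since $\lambda\jy^3\le Cs^{3/4-2\beta}$ and
$2\beta>1$. As $\lambda^2\le\omega$, we get
$\sqrt{p-1}\,g=|Ay|+O(\omega\jy^4)$. Hence
\[
\big|F-\nu|Ay|^q\big|\le C(\lambda^{q-1}\omega+\lambda^2)\jy^8\le C\lambda^qs^{-\gamma}\jy^8,
\]
where we used $\lambda^{2-q}=Cs^{-2/(p-1)}$ and $\gamma<2/(p-1)$. For
$|y|\ge s^{1/4}$, \eqref{S} gives $F+|Ay|^q\le C\jy^2$. This region contributes
$O(e^{-\sqrt s/8})$ to the integrals in \eqref{dA} and \eqref{defN}. This proves
\eqref{odeA}.

\smallskip
\emph{Step 2: Its stability.} The map $\cN$ is $C^1$ and homogeneous of degree $q$.
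On the unit sphere, the means of $Ey\cdot y$ and $(Ey\cdot y)^2$ are $\frac{\tr E}N$
and $\frac{2|E|^2+(\tr E)^2}{N(N+2)}$. Using \eqref{moment} and
$(\tr E)^2\le N|E|^2$, we find
\begin{align*}
E:\cN'(I)E&=\frac{\nu q}4\int_{\R^N}|y|^{q-2}(Ey\cdot y)(Ey\cdot y-2\tr E)\,\rho\,dy\\
&=k\,\frac{2(q+N)|E|^2-(2-q)(\tr E)^2}{N+2}\ \ge\ qk|E|^2 .
\end{align*}
Since $d\lambda/ds=-k\lambda^q$ and $\lambda^{1-q}=k(q-1)s$, equation \eqref{odeA}
reads
\[
k(q-1)\,s\,\frac{dE}{ds}=k(I+E)-\cN(I+E)+O(s^{-\gamma})
=kE-\cN'(I)E+o(|E|)+O(s^{-\gamma}).
\]
Take the scalar product with $E$. There is $\delta\in(0,1)$, independent of $s_0$,
such that, as long as $|E|\le\delta$,
\[
s\,\frac d{ds}|E|^2\le-|E|^2+Cs^{-2\gamma},\qquad\text{that is,}\qquad
\frac d{ds}\big(s|E|^2\big)\le Cs^{-2\gamma}.
\]
Since $2\gamma<1$, integration gives $|E|\le Cs^{-\gamma}$. This is less than
$\delta$ when $s_0$ is large. By continuity, the bound holds for all $h\in[h_*,T]$.
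\end{proof}

\begin{proof}[End of the proof of Proposition \ref{apriori}]
Lemmas \ref{taylor} and \ref{ode} give \eqref{near} and \eqref{main1}. It remains to
check \eqref{B}. For $|x-a|\le R$, these two estimates imply
\[
U\ge\tfrac12h+\tfrac14\lambda(\sigma)|x-a|^2\ge\tfrac14\big(h+\lambda(\sigma)\sigma\big),
\qquad|\nabla U|\le2\lambda(\sigma)\sqrt\sigma .
\]
For $|x-a|\ge R$, we use \eqref{far}, together with $h+\lambda(\sigma)\sigma\le3$
and $1/R=\lambda_0R\le\lambda(\sigma)\sqrt\sigma$.
\end{proof}

\section{Single point blow-up and final profile}\label{sec5}

We now fix $s_0$ and allow the constants to depend on it. Let $u_0\in\cV$, and let
$(a,T)$ be given by Proposition \ref{main}. We prove that $u(\cdot+a,t)$ satisfies
(i)--(iii).

\begin{proof}[Proof of {\rm(i)}]
Let $L=|\log h|\ge\log\frac43$, $x=a+\sqrt h\,y$ and $w(y)=h^{\frac1{p-1}}u(x,t)$. By
\eqref{Lambda},
\[
w=\big((p-1)W\big)^{-\frac1{p-1}},\qquad
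\varphi^0(y/L^\beta)=\big((p-1)\overline W\big)^{-\frac1{p-1}},
\]
where $W=U/h$ and $\overline W=1+\frac12\Lambda L^{-2\beta}|y|^2$. By \eqref{B},
$w\le C$. Moreover, $|\nabla w|=g\,w^{(p+1)/2}$ and $g\le1$. So $w$ is bounded in
$W^{1,\infty}$, and we may assume that $L$ is large. The gradient of
$\varphi^0(y/L^\beta)$ is $O(L^{-\beta})$, and $\gamma<\beta$. It is thus enough to
show that
\begin{equation}\label{goal}
|w-\varphi^0(y/L^\beta)|+|\nabla w|\le CL^{-\gamma}.
\end{equation}
Let $m=\beta+\frac{p-1}2$.

If $|y|\le L^m$, then $|x-a|<R$ and $\ell(\sigma)=L+O(\log L)$. So
$\lambda(\sigma)=\Lambda L^{-2\beta}(1+O(L^{-\gamma}))$, and \eqref{main0} gives
$|W-\overline W|\le CL^{-\gamma}\overline W$. Also
$g\le C\lambda(\sigma)^{1/2}\le CL^{-\beta}$. Hence \eqref{goal} holds.

If $|y|\ge L^m$, then $\sigma/h\ge L^{2m}$, and \eqref{B} gives
$W\ge c\lambda(h)L^{2m}\ge cL^{p-1}$. The same lower bound holds for $\overline W$.
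So $w$, $|\nabla w|$ and $\varphi^0(y/L^\beta)$ are all $O(1/L)$, and \eqref{goal}
holds again.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By \eqref{main0}, $U(a,t)\le Ch$, so $u(a,t)\to\infty$ as $t\to T$. Let $\delta>0$.
By \eqref{B}, $U$ is bounded below by a positive constant on
$\{|x-a|\ge\delta\}\times(0,T)$. So $u$ is bounded there, and so is
$|\nabla u|\le u^{(p+1)/2}$. Finally, the mean value theorem gives
\[
\sup_{|x-a|\le\delta}|\nabla u(x,t)|\ge\frac{u(a,t)-C_\delta}\delta\longrightarrow\infty
\qquad\text{as }t\to T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Since $g\le1$, the source $F$ is bounded on $\R^N\times(0,T)$. In \eqref{duhamel},
the part of the integral where $\tau\ge T-\delta$ is therefore $O(\sqrt\delta)$ in
$C^1(\R^N)$, while the remaining terms are smooth up to $t=T$ with bounded
derivatives. Hence $U(t)$ converges in $C^1(\R^N)$ to a function $U^*$ as $t\to T$.
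By \eqref{B}, $U^*>0$ away from $a$. So $u(t)$ converges to
$u^*=((p-1)U^*)^{-1/(p-1)}$ in $C^1$ of every compact subset of $\R^N\setminus\{a\}$.

Let $t\to T$ in \eqref{main0} and \eqref{main1}. As $z\to0$, we obtain
\[
U^*(a+z)=\tfrac12\lambda(|z|^2)\,|z|^2\,(1+o(1)),\qquad
\nabla U^*(a+z)=\lambda(|z|^2)\big(z+o(|z|)\big).
\]
Since $\frac{p-1}2\lambda(|z|^2)\sim b\,\big[2|\log|z||\big]^{-2\beta}$ and
$\nabla u^*/u^*=-\frac1{p-1}\nabla U^*/U^*$, both formulas in (iii) follow.
\end{proof}

For $u_0=\hat u_0$, the solution is radial by uniqueness. Its only blow-up point $a$
must then be the origin. This proves Theorem \ref{th1}.

\section{Stability}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th2}]
The set $\cV$ is a neighborhood of $\hat u_0$, and Section \ref{sec5} applies to all
its elements. Only the continuity of the blow-up time and point remains to be
proved.

Let $u_{0,n}\to\hat u_0$, and let $(a',T')$ be a limit point of the bounded sequence
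$(a(u_{0,n}),T(u_{0,n}))$. By lower semicontinuity of the existence time,
$T'\ge\hat T$. The constant in \eqref{B} is the same for all data in $\cV$. By
continuous dependence, the function $\hat U$ associated with $\hat u_0$ therefore
satisfies \eqref{B} with the center $(a',T')$, for $0<t<\hat T$. In particular,
\[
K\,\hat U(0,t)\ge\lambda(\sigma')\sigma',\qquad\text{where }\sigma'=T'-t+\min(|a'|,R)^2 .
\]
The left-hand side tends to $0$ as $t\to\hat T$. Hence $\sigma'\to0$, which means
that $T'=\hat T$ and $a'=0$.
\end{proof}

\end{document}
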